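\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ass}[thm]{Assumption}
\newtheorem*{ack}{Acknowledgments}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{A two-point test for descent problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{defn}\label{intro.defn}
Let $f:E\to F$ be a map of algebraic vector bundles on a complex variety.
A continuous section $\phi$ of $F$ is {\it solvable} if $\phi=f\psi$ for
some continuous section $\psi$ of $E$. When $f$ is a row of polynomials
$(f_1,\dots,f_r)$, the solvable polynomials make up the
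{\it continuous closure} of the ideal $(f_1,\dots,f_r)$, introduced in
\cite{brenner} and studied further in \cite{ep-hoch}.
\end{defn}

Solvability cannot be checked one point at a time. For instance,
$$
xy=x^2\psi_1+y^2\psi_2
$$
has a solution at each point of $\cc^2$. Yet a continuous solution would have
$\psi_1(0)=\psi_2(0)=0$, by restriction to the axes, and
$\psi_1(0)+\psi_2(0)=1$, by restriction to the diagonal.

Koll\'ar proved that finite sets of points do suffice once the problem is
modified algebraically: in characteristic 0, every descent problem has a
universally finitely determined scion with surjective structure map
\cite[Thm.~17]{kollar}. From this he deduced that the continuous closure is
an algebraic notion. We give a short proof of his theorem, which also
yields the following refinements.

\begin{itemize}
\item On the scion that we construct, it is enough to test pairs of points.
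\item This stays true after every base change, flat or not.
\item The construction works in any characteristic.
\end{itemize}

The proof in \cite[24--26]{kollar} normalizes, takes a Stein factorization,
and makes its finite part Galois by a fiber power. It then passes to a
Grassmannian and to a second fiber power, and descends sections using an
equivariant splitting. A real version is proved along similar lines in
\cite[Thm.~34]{fef-kol}. That paper also gives an analytic criterion for
continuous solvability, based on Glaeser refinements and Michael's selection
theorem; this criterion does not produce a scion.

We keep the Grassmannian and one fiber power, but take the power first, and
over the original base. The generic kernel that it computes then depends only
on the point of the base. This has two effects. One point of the generic
fiber is enough to build the scion, and the relevant subvariety of the
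Grassmannian is generically one-to-one over the base. Thus normalization,
Stein factorization and group actions are not needed.

\subsection*{Descent problems and their scions}{\ }

Schemes are reduced and of finite type over a field $k$. Closed subsets and
fiber products are given their reduced structure. The rank of a locally free
sheaf may differ on different connected components. We write $E_T$ for the
pull-back of $E$ to $T$, and $E(x)$, $f(y)$ for fibers at points.
The following notions are those of \cite[2, 3, 14]{kollar}.

\begin{defn}\label{scion.defn}
A {\it descent problem} $\D=(p:Y\to X,\ f:p^*E\to F)$ is given by a proper
morphism $p$, locally free sheaves $E$ on $X$ and $F$ on $Y$, and a
homomorphism $f$. Its {\it scions} are the descent problems reached from it
by finitely many operations of two kinds.
\begin{enumerate}
\item Choose proper morphisms $r_1,\dots,r_n:Y'\to Y$, where $n\geq 1$, that
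have the same composite $p':Y'\to X$. Pass to $p'$ and
$$
(r_1^*f,\dots,r_n^*f):p'^*E\to r_1^*F\oplus\cdots\oplus r_n^*F.
$$
\item Write $f=j\circ f'$, where $F'$ is locally free and $j:F'\to F$ is
injective on the fibers over a dense open subset of $Y$. Pass to
$f':p^*E\to F'$.
\end{enumerate}
For a scion $\D_s=(p_s:Y_s\to X,\ f_s:p_s^*E\to F_s)$, the composite of the
morphisms $r_1$ is its {\it structure map} $Y_s\to Y$.

Let $k'\supset k$ be a field extension and $X'\to X_{k'}$ a morphism of
$k'$-schemes. Pulling $f$ back to $Y\times_XX'$ gives a descent problem with
base $X'$, called a {\it base change} of $\D$.
\end{defn}

\subsection*{Admissible classes of functions}{\ }

As in \cite{kollar}, only formal properties of continuous functions are used.

\begin{ass}\label{class.ass}
Fix an algebraically closed field $K\supset k$. For every scheme $Z$ we are
given a $K$-vector space $C^*(Z)$ of functions $Z(K)\to K$. Membership in
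$C^*$ is Zariski local, and it is preserved by pull-back and by
multiplication by regular functions. Local trivializations then define the
space $C^*(Z,E)$ of $C^*$-sections of a locally free sheaf $E$.
We require the following.
\begin{enumerate}
\item (Descent) If $Z_1\to Z_2$ is proper and surjective, then a set-theoretic
section of $E$ over $Z_2(K)$ is a $C^*$-section as soon as its pull-back is.
\item (Extension) If $Z_1\subset Z_2$ is closed, then
$C^*(Z_2,E)\to C^*(Z_1,E_{Z_1})$ is onto.
\item (Splitting) Every surjection $E\onto Q$ of locally free sheaves has a
fiberwise linear right inverse that takes $C^*$-sections to $C^*$-sections.
\end{enumerate}
\end{ass}

Every class allowed by \cite[Assumption~7]{kollar} has these properties.
There (1) and (2) are imposed on functions, and (3) is part of the last axiom.
Property (1) is local on $Z_2$, so it passes from functions to sections.
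For (2), the last axiom also presents $E$ as a split quotient of a trivial
bundle by $C^*$-valued maps. Lift the given section to the trivial bundle,
extend its coordinates, and map back to $E$. (Here, as in
\cite[9, 25]{kollar}, these $C^*$-valued maps are understood to act on
$C^*$-sections.) The standard examples are the continuous, the locally
H\"older, and the continuous semialgebraic functions \cite[8]{kollar}.

\begin{defn}\label{test.defn}
Let $\D$ be a descent problem. A section $\phi\in C^*(Y,F)$ is {\it solvable}
if $\phi=f\,p^*\psi$ for some $\psi\in C^*(X,E)$. We call $\D$
{\it finitely determined} if $\phi$ is solvable whenever, on each finite subset
of $Y(K)$, it agrees with some solvable section. It is {\it universally}
finitely determined if this also holds after every field extension followed
by a flat base change with seminormal geometric fibers \cite[10, 16]{kollar}.

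We say that $\phi$ passes the {\it two-point test} if, for all
$y_1,y_2\in Y(K)$ over the same point $x$, there is an $e\in E(x)$ such that
$$
f(y_1)e=\phi(y_1)\quad\mbox{and}\quad f(y_2)e=\phi(y_2).
$$
A section that agrees with a solvable one on each finite set passes this test.
Subtracting a solvable section does not affect the test.
\end{defn}

\subsection*{The main theorem and a consequence}{\ }

\begin{thm}\label{main.thm}
Every descent problem $\D$ over a field has a scion $\D_s$ with surjective
structure map and with the following property. For every base change of $\D_s$,
and every class $C^*$ as in (\ref{class.ass}) over the new ground field,
each section that passes the two-point test is solvable.

In particular, $\D_s$ is universally finitely determined.
\end{thm}

The last assertion, in characteristic 0, is \cite[Thm.~17]{kollar}.
Its applications to the continuous closure are derived in
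\cite[18--23]{kollar}. We only record the resulting criterion for the original
problem. Operation (\ref{scion.defn}.1) {\it carries} a section $\phi$ to
$(r_1^*\phi,\dots,r_n^*\phi)$. Operation (\ref{scion.defn}.2) carries $\phi$ to
a $C^*$-section $\phi'$ with $j\phi'=\phi$, if there is one.

\begin{cor}\label{test.cor}
A section $\phi\in C^*(Y,F)$ is solvable iff it can be carried to a section
$\phi_s\in C^*(Y_s,F_s)$ that passes the two-point test.
\end{cor}

Proof. If $\phi=f\,p^*\psi$, take $\phi_s=f_s\,p_s^*\psi$. Conversely, if
$\phi_s$ passes the test then $\phi_s=f_s\,p_s^*\psi$ for some $\psi$, by
(\ref{main.thm}). Undo the operations, applying $j$ or taking the first
component as appropriate. We see that $\phi$ and $f\,p^*\psi$ have the same
pull-back by the structure map, which is surjective. \qed

\subsection*{Proof of Theorem \ref{main.thm}}{\ }

Here is the idea. Over a point $x$, the equations $f(y)e=\phi(y)$ determine $e$
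modulo the intersection of the kernels of the $f(y)$. We attach to $Y$ a new
component $T$ on which a single surjective map has this intersection as its
kernel, at least for general $x$. The image of $T$ in the Grassmannian is then
generically one-to-one over the base. There we solve the equation by a
splitting. The solution descends if $\phi$ vanishes over the remaining closed
set, and induction takes care of that set.

We write $\Gr(E)\to X$ for the Grassmann bundle of locally free quotients of
$E$, of all ranks. It is proper over $X$, and its geometric points over $x$
correspond, by taking kernels, to the subspaces of $E(x)$. We also use
Chevalley's theorem, that a morphism of finite type between Noetherian schemes
takes constructible sets to constructible sets \cite[Ex.~II.3.19]{hartsh}.

\begin{defn}\label{control.defn}
Let $\D$ be a descent problem and $Z\subset V$ closed subsets of $X$.
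A closed subscheme $T\subset Y$ {\it controls} $(V,Z)$ if
\begin{enumerate}
\item $V\setminus Z\subset p(T)\subset V$,
\item $f(t)$ is surjective for every $t\in T$, and
\item $\ker f(t)\subset\ker f(y)$ whenever $t$ and $y$ are geometric points of
$T$ and of $Y$ over the same geometric point of $V\setminus Z$.
\end{enumerate}
These are conditions on geometric fibers, so they are preserved when $T,V,Z$
are replaced by their preimages under any base change.
\end{defn}

\begin{prop}\label{attach.prop}
Let $\D$ be a descent problem and $V\subset p(Y)$ a nonempty closed subset.
Then there are a closed subset $Z\subsetneq V$ and a scion $\D^+$ with
$Y^+=Y\amalg T$ in which $T$ controls $(V,Z)$. On $Y$, the scion agrees with
$\D$ and its structure map is the identity.
\end{prop}

Proof. {\it Step 1: The common kernel.}
Choose $n\geq 1$ that bounds the rank of $E$. Let $P$ be the $n$-fold fiber
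power of $Y$ over $X$, with projections $\pi_i$, and set
$$
g:=(\pi_1^*f,\dots,\pi_n^*f):E_P\to H:=\pi_1^*F\oplus\cdots\oplus\pi_n^*F.
$$
For a geometric point $x$ of $p(Y)$, let $N(x)\subset E(x)$ be the intersection
of the $\ker f(y)$ for all $y$ over $x$. If $u=(y_1,\dots,y_n)$ lies over $x$
then $\ker g(u)=\bigcap_i\ker f(y_i)$ contains $N(x)$. Since $\dim E(x)\leq n$,
equality holds for some $u$. Hence
$$
\ker g(u)=N(x)\quad\mbox{whenever $g(u)$ has the largest rank occurring over $x$.}
\eqno{(\ref{attach.prop}.1)}
$$

{\it Step 2: The scion.}
Let $\eta$ be the generic point of an irreducible component of $V$, and $d$ the
largest rank of $g$ on the fiber $P_\eta$. This rank is attained on a nonempty
open subset of $P_\eta$, hence at a closed point $v$ of $P_\eta$. The quotient
$E_P(v)\onto\im g(v)$ lifts $v$ to a point
$$
\tau\in P\times_X\Gr(E)
$$
with the same residue field. Let $T$ be the closure of $\tau$, and
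$q:E_T\onto Q$ the tautological quotient, of rank $d$. Then $T$ is integral
and proper over $P$, and its image in $X$ is $\overline{\{\eta\}}$. Since
$k(\tau)$ is finite over $k(\eta)$, the only point of $T$ over $\eta$ is $\tau$.

The map $\ker q\to H_T$ induced by $g$ vanishes at the generic point $\tau$,
hence everywhere. Thus $g_T$ factors as
$$
E_T\stackrel{q}{\longrightarrow}Q\stackrel{j}{\longrightarrow}H_T,
\quad\mbox{with $j(\tau)$ injective.}
$$
Define $r_i:Y\amalg T\to Y$ to be the identity on $Y$ and the composite of
$T\to P$ with $\pi_i$ on $T$. Operation (\ref{scion.defn}.1) gives the map
$(f,\dots,f)$ on $Y$ and the map $g_T$ on $T$. Now apply (\ref{scion.defn}.2),
using the diagonal $F\to F^{\oplus n}$ on $Y$ and $j$ on $T$. The result is a
scion $\D^+$ whose map is $f$ on $Y$ and $q$ on $T$.

\medskip

{\it Step 3: The closed subset.}
Consider the points of $V$ that lie
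\begin{itemize}
\item outside $\overline{\{\eta\}}$, or
\item under a point of $P$ where $g$ has rank $>d$, or
\item under a point of $T$ where $j$ is not injective on the fiber.
\end{itemize}
They form a constructible set that does not contain $\eta$. As $\eta$ is a
generic point of $V$, the closure $Z$ of this set does not contain $\eta$
either. Conditions (\ref{control.defn}.1--2) are clear.

Let $t$ be a geometric point of $T$, with images $u$ in $P$ and $x$ in
$V\setminus Z$. Then $j(t)$ is injective, so $g(u)$ has rank $d$, and no larger
rank occurs over $x$. By (\ref{attach.prop}.1),
$$
\ker q(t)=\ker g(u)=N(x).
$$
This subspace is the same for all $t$ over $x$, and it lies in $\ker f(y)$ for
all points $y$ of $Y$ over $x$. That is (\ref{control.defn}.3) for $\D^+$. \qed

\begin{prop}\label{solve.prop}
Let $\D$ be a descent problem in which $T$ controls $(V,Z)$. Assume that
$\phi\in C^*(Y,F)$ passes the two-point test and vanishes over $Z$. Then
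$\phi-f\,p^*\psi$ vanishes over $V$ for some $\psi\in C^*(X,E)$.
\end{prop}

Proof. All points in this proof are $K$-points. By (\ref{control.defn}.2),
the map $f|_T$ defines a proper morphism $\gamma:T\to\Gr(E)$. Let $W$ be its
image and $q:E_W\onto Q$ the tautological quotient. Thus $F_T=\gamma^*Q$ and
$f|_T=\gamma^*q$.

If $\gamma(t_1)=\gamma(t_2)=w$, the two-point test gives an $e$ with
$\phi(t_1)=q(w)e=\phi(t_2)$. By descent along $T\to W$, we get
$\phi|_T=\gamma^*\phi_W$ for some $\phi_W\in C^*(W,Q)$. Let $\sigma$ be a
splitting of $q$. Then $\sigma\phi_W\in C^*(W,E_W)$ vanishes over $Z$, because
$\phi$ does.

By (\ref{control.defn}.1), the proper morphism $W\amalg Z\to V$ is surjective.
By (\ref{control.defn}.3), all points of $T$ over a given point of
$V\setminus Z$ have the same kernel, so $W$ has just one point over it.
Therefore the section that equals $\sigma\phi_W$ on $W$ and $0$ on $Z$ is
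constant on the fibers of $W\amalg Z\to V$. It descends to a $C^*$-section of
$E$ over $V$, which we extend to $\psi\in C^*(X,E)$.

Over $Z$, both $\phi$ and $f\,p^*\psi$ vanish. Let $y$ lie over
$x\in V\setminus Z$, and choose $t\in T$ over $x$. By construction,
$f(t)\psi(x)=\phi(t)$. The two-point test gives an $e\in E(x)$ with
$f(t)e=\phi(t)$ and $f(y)e=\phi(y)$. Then
$$
\psi(x)-e\in\ker f(t)\subset\ker f(y),
$$
and so $f(y)\psi(x)=\phi(y)$. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}
Set $X_0:=p(Y)$. As long as $X_{i-1}$ is not empty, apply (\ref{attach.prop})
with $V=X_{i-1}$ to the scion built so far; call the new component $T_i$ and
the new closed subset $X_i$. Since $X$ is Noetherian, we end with
$$
X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_m=\emptyset
\quad\mbox{and}\quad
Y_s=Y\amalg T_1\amalg\cdots\amalg T_m.
$$
The structure map of this scion $\D_s$ is the identity on $Y$, hence
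surjective. The components attached after $T_i$ lie over $X_i$, so they do not
change the fibers over $X_{i-1}\setminus X_i$. Thus $T_i$ still controls
$(X_{i-1},X_i)$ in $\D_s$. Also, all of $Y_s$ lies over $X_0$.

These two properties survive any base change, so we keep the same notation
after making one. Let $\phi\in C^*(Y_s,F_s)$ pass the two-point test.
It vanishes over $X_m=\emptyset$. Apply (\ref{solve.prop}) to
$(X_{i-1},X_i)$ for $i=m,\dots,1$, each time subtracting the solvable section
that it provides. What remains vanishes over $X_0$, hence is zero.
So $\phi$ is a sum of solvable sections, and is solvable. \qed
\end{say}

\begin{ack}
The theorem, the notion of a scion and the axioms for $C^*$ are due to
Koll\'ar. So is the use, for this problem, of fiber powers, Grassmannians,
splittings, and induction by subtracting a solution over a closed subset
\cite{kollar}. Closing up a graph in a Grassmannian is the classical
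construction of the Nash blow-up; see \cite{nobile}. What this note adds is
the choice of a single point in (\ref{attach.prop}) and the fiberwise
criterion (\ref{control.defn}), (\ref{solve.prop}), which together replace the
Galois-theoretic part of the original argument.
\end{ack}

\end{document}
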